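\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\title{A short solution of the finite relativistic Toda lattice:\\
spectral transform, sorting and rates of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coussement, Kuijlaars and Van Assche solved the generalized finite
relativistic Toda lattice by a spectral transform for a pair of bidiagonal
matrices, and found the exact rates at which the flow sorts the eigenvalues.
We give a short, self-contained proof of these results. Taking the reciprocal
of one rational function settles the direct and the inverse problem together,
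and the time evolution is one entry of a Lax equation. The long-time behaviour
follows from an identity between leading and trailing minors, combined with
the fact that a monic polynomial of degree $d$ cannot be small at $d+1$ fixed
points. Neither orthogonality nor moment determinants are needed, and the
error terms come out exponentially small.
\end{abstract}

\section{Introduction}

The relativistic Toda lattice (RTL) is due to Ruijsenaars \cite{Rui}. In the
variables of Bruschi and Ragnisco \cite{BR}, see also \cite{KMZ,Suris}, its
state consists of positive numbers $a_1,\dots,a_N$ and $b_1,\dots,b_{N-1}$,
the \emph{matrix data}. One form of the equations of motion is
\begin{equation}\label{rtl}
\dot a_n=a_n(b_{n-1}-b_n),\qquad
\dot b_n=b_n(a_n-a_{n+1}+b_{n-1}-b_{n+1}),
\end{equation}
where $b_0=b_N=0$. Put
\[
L=\begin{pmatrix}
a_1&1&&\\ &a_2&\ddots&\\ &&\ddots&1\\ &&&a_N
\end{pmatrix},\qquad
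M=\begin{pmatrix}
1&&&\\ -b_1&1&&\\ &\ddots&\ddots&\\ &&-b_{N-1}&1
\end{pmatrix},
\]
and write $Y_-$ for the strictly lower triangular part of a matrix $Y$.
Coussement, Kuijlaars and Van Assche \cite{CKV} attach to an arbitrary function
$F:\R^+\to\R$, where $\R^+=(0,\infty)$, the \emph{generalized finite RTL}
\begin{equation}\label{flow}
\begin{gathered}
\dot L=G_-L-LH_-,\qquad \dot M=G_-M-MH_-,\\
G=F(LM^{-1}),\qquad H=F(M^{-1}L).
\end{gathered}
\end{equation}
The choice $F(x)=x$ gives \eqref{rtl}, and $F(x)=1/x$ gives the other usual
form of the RTL.

The main result of \cite{CKV} is the solution of \eqref{flow} in terms of
\emph{spectral data}. These are the roots $\lambda_j$ of $\det(zM-L)$ and the
weights $w_j=(u_j^TMv_j)^{-1}$, where $u_j$ and $v_j$ are the left and right
eigenvectors of the pair $(L,M)$ with first component $1$. The result has three
parts.
\begin{enumerate}
\item[(A)] The map from matrix data to spectral data is a bijection of
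$(\R^+)^{2N-1}$ onto
\[
\Lambda=\Bigl\{(\lambda,w):\ 0<\lambda_1<\dots<\lambda_N,\ \ w_j>0,\ \
\textstyle\sum_j w_j=1\Bigr\}.
\]
Its inverse is computed by a terminating T-fraction (Theorem \ref{thmA}).
\item[(B)] For positive initial data, \eqref{flow} has a unique solution for
all time. The $\lambda_j$ are constant, and the vector of weights is
proportional to $(w_j(0)e^{-tF(\lambda_j)})_j$ (Theorem \ref{thmB}).
\item[(C)] If $F$ is strictly monotone, then as $t\to\pm\infty$ the $b_n$ tend
to $0$ and the $a_n$ tend to the sorted eigenvalues, with explicit leading
terms for both (Theorem \ref{thmC}).
\end{enumerate}
Our aim is a simpler proof of all three parts. It assumes only elementary
algebra and calculus and the basic existence theory for ordinary differential
equations.

In \cite{CKV}, part (A) requires an interlacing theorem for the direct problem
and a separate argument, with Jensen's inequality, for the inverse problem.
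Part (B) is obtained from three auxiliary matrix differential equations and an
LR-factorization. Part (C) rests on Laurent orthogonality and the extremal
property of orthogonal polynomials. Another route to (A) and (B) is the theory
of elementary Toda and Coxeter--Toda lattices \cite{FG,GSV}, which recovers the
matrix from Hankel determinants of moments. For the nonrelativistic lattice,
the analogue of (C) goes back to Moser \cite{Moser}. Later proofs expand Gram
determinants (Deift's argument, presented by Chhaibi \cite{Chh}) or construct
charts on the isospectral manifold (Leite, Saldanha and Tomei \cite{LST}).

Section \ref{sec2} proves (A). We keep the continued fraction step of
\cite{CKV}, which is in the tradition of Stieltjes and of \cite{JTW}, but write
it so that one sign argument works in both directions. Section \ref{sec3}
proves (B) by differentiating the weights directly. This is Moser's method
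\cite{Moser}, and the resulting evolution is also known in the setting of
\cite{FG,GSV}.

The main simplification is in Section \ref{sec4}, where (C) is read off from
the single identity \eqref{dual}. That identity is the version for $(L,M)$ of a
classical relation between a Jacobi matrix and its reversal; see de Boor and
Saff \cite{dBS} and Borodin \cite{Bor}. Related eigenvector identities are used
for large Toda lattices in \cite{AN}. We have not found the argument of Section
\ref{sec4} in the literature. It treats both time directions at once, needs
only that the numbers $F(\lambda_j)$ be distinct, and replaces the relative
errors $o(1)$ of \cite{CKV} by exponentially small ones. Laurent orthogonality
becomes a by-product (Corollary \ref{laurent}).

\section{The spectral transform and its inverse}\label{sec2}

\subsection{The Weyl function}

The matrix $zM-L$ is tridiagonal. For $0\le n\le N$, let $P_n(z)$ be the
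determinant formed from its first $n$ rows and columns, and $Q_n(z)$ the
determinant formed from the remaining $N-n$ rows and columns. These are monic
polynomials of degrees $n$ and $N-n$, and $P_N=Q_0=\det(zM-L)$. With
$P_{-1}=Q_{N+1}=0$, expansion of the determinants gives, for $1\le n\le N$,
\begin{align}
P_n&=(z-a_n)P_{n-1}-b_{n-1}zP_{n-2},\label{recP}\\
Q_{n-1}&=(z-a_n)Q_n-b_nzQ_{n+1}.\label{recQ}
\end{align}
The \emph{Weyl function} is $f=((zM-L)^{-1})_{11}=Q_1/Q_0$. For $N=1$ it is
$1/(z-a_1)$. For $N\ge2$, \eqref{recQ} gives
\begin{equation}\label{strip}
1/f=z-a_1-b_1zg,
\end{equation}
where $g=Q_2/Q_1$ is the Weyl function of the data that remain when $a_1$ and
$b_1$ are removed.

\subsection{The direct and inverse problem together}

Let $\W_N$ be the set of functions $\sum_{j=1}^Nw_j/(z-\lambda_j)$ with
$(\lambda,w)\in\Lambda$. We identify it with $\Lambda$.

\begin{lemma}\label{step}
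For $N\ge2$, the relation $1/f=z-a-bzg$ is a bijection between functions
$f\in\W_N$ and triples $(a,b,g)\in\R^+\times\R^+\times\W_{N-1}$. The triple
depends continuously on $f$.
\end{lemma}

\begin{proof}
Put $h=1-a/z-bg$, so that the relation becomes $zfh=1$. The triples correspond
one-to-one to the functions
\begin{equation}\label{h}
h(z)=1-\sum_{k=0}^{N-1}\frac{c_k}{z-x_k},\qquad
0=x_0<x_1<\dots<x_{N-1},\quad c_k>0,
\end{equation}
with $a=c_0$ and $b=c_1+\dots+c_{N-1}$.

Let $h$ be given. It increases from $-\infty$ to $+\infty$ between consecutive
poles, and from $-\infty$ to $1$ after the last one. So it has $N$ positive
zeros $\lambda_j$, with $h'(\lambda_j)>0$, and by degree it has no others.
Hence the poles of $f=1/(zh)$ are the $\lambda_j$, with residues
$1/(\lambda_jh'(\lambda_j))>0$. As $zf\to1$ at infinity, $f\in\W_N$.

Let $f\in\W_N$ be given. It decreases from $+\infty$ to $-\infty$ between
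consecutive poles. So it has $N-1$ positive zeros $x_k$, with $f'(x_k)<0$, and
by degree it has no others. Hence $h=1/(zf)$ has the form \eqref{h}, with
$c_0=-1/f(0)>0$ and $c_k=-1/(x_kf'(x_k))>0$ for $k\ge1$. Simple zeros depend
continuously on $f$, and therefore so do all the $x_k$ and $c_k$.
\end{proof}

\begin{theorem}\label{thmA}
The map from matrix data to the Weyl function is a bijection
$(\R^+)^{2N-1}\to\W_N$ with continuous inverse. The poles and residues of $f$
are the spectral data $\lambda_j$ and $w_j$. The matrix data are recovered from
the expansion
\[
\sum_{j=1}^N\frac{w_j}{z-\lambda_j}
=\cfrac{1}{z-a_1-\cfrac{b_1z}{z-a_2-\cfrac{b_2z}{\ddots-\cfrac{b_{N-1}z}{z-a_N}}}}\ .
\]
\end{theorem}

\begin{proof}
The first and last assertions follow from \eqref{strip} and Lemma \ref{step} by
induction on $N$. Since $f=Q_1/P_N$ has $N$ distinct poles, these are all the
roots $\lambda_j$ of $P_N$. So $X=LM^{-1}$ has the simple eigenvalues
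$\lambda_j$. Its spectral projections are $\Pi_j=Mv_ju_j^T/(u_j^TMv_j)$, where
$u_j,v_j$ are any left and right eigenvectors of $(L,M)$ for $\lambda_j$.

Now $(zM-L)^{-1}=M^{-1}(z-X)^{-1}$, and both $M$ and $M^{-1}$ have first row
$e_1^T$. Hence the residue $w_j$ of $f$ at $\lambda_j$ is
\begin{equation}\label{wproj}
w_j=e_1^T\Pi_je_1=\frac{(e_1^Tv_j)(u_j^Te_1)}{u_j^TMv_j}.
\end{equation}
As $w_j>0$, both first components can be normalized to $1$, and then
$w_j=(u_j^TMv_j)^{-1}$.
\end{proof}

\subsection{Duality and Laurent orthogonality}

Write $B_n=b_1\cdots b_{n-1}$, with $B_1=1$.

\begin{lemma}\label{duality}
For $1\le n,j\le N$,
\begin{equation}\label{dual}
w_j\,P_N'(\lambda_j)\,P_{n-1}(\lambda_j)=B_n\,\lambda_j^{n-1}\,Q_n(\lambda_j).
\end{equation}
\end{lemma}

\begin{proof}
Let $y_n$ denote the right-hand side, and put $y_0=0$. Evaluate \eqref{recQ} at
$\lambda_j$ and multiply by $B_n\lambda_j^{n-1}$. This gives
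\[
y_{n+1}=(\lambda_j-a_n)y_n-b_{n-1}\lambda_jy_{n-1},\qquad 1\le n<N,
\]
where for $n=1$ we used $Q_0(\lambda_j)=0$. Comparison with \eqref{recP} shows
that $y_n=y_1P_{n-1}(\lambda_j)$. Finally
$y_1=Q_1(\lambda_j)=w_jP_N'(\lambda_j)$, because $w_j$ is the residue of
$Q_1/P_N$.
\end{proof}

The following consequence is not needed later.

\begin{corollary}\label{laurent}
For $0\le m\le n\le N-1$,
\[
\sum_{j=1}^N w_j\lambda_j^{-n}P_m(\lambda_j)P_n(\lambda_j)
=\delta_{mn}\,b_1\cdots b_n .
\]
\end{corollary}

\begin{proof}
By \eqref{dual}, the sum is $B_{n+1}$ times the sum of the residues of
$P_mQ_{n+1}/P_N$. This function behaves like $z^{m-n-1}$ at infinity.
\end{proof}

\section{The generalized RTL and the motion of the spectral data}\label{sec3}

\subsection{The vector field}

By Theorem \ref{thmA}, $G=F(X)=\sum_jF(\lambda_j)\Pi_j$ is defined for all
positive matrix data. Since $M^{-1}L=M^{-1}XM=L^{-1}XL$, the matrix $H$ is
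defined too, and $GK=KH$ for both $K=L$ and $K=M$.

\begin{lemma}\label{tangent}
The matrix $G_-L-LH_-$ is diagonal, and $G_-M-MH_-$ vanishes outside the first
subdiagonal. Thus \eqref{flow} is a system of equations for the $a_n$ and
$b_n$.
\end{lemma}

\begin{proof}
From $GK=KH$ we get
\[
G_-K-KH_-=K(H-H_-)-(G-G_-)K .
\]
For $K=L$, the left side is lower triangular and the right side is upper
triangular. For $K=M$, the left side is strictly lower triangular and the right
side vanishes below the first subdiagonal.
\end{proof}

\subsection{The motion of the spectral data}

A solution of \eqref{flow} is a differentiable curve of positive matrix data
that satisfies the equations. No regularity of $F$ is assumed.

\begin{theorem}\label{thmB}
For any positive initial data, \eqref{flow} has a unique solution, and it
exists for all $t\in\R$. Its spectral data are
\begin{equation}\label{evol}
\lambda_j(t)=\lambda_j(0),\qquad
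w_j(t)=\frac{w_j(0)e^{-tF(\lambda_j)}}{\sum_{k=1}^Nw_k(0)e^{-tF(\lambda_k)}} .
\end{equation}
\end{theorem}

\begin{proof}
Consider a solution on an interval containing $0$. In
$\dot X=(\dot L-X\dot M)M^{-1}$ the terms with $H_-$ cancel, which leaves
$\dot X=[G_-,X]$. Hence $\frac{d}{dt}p(X)=[G_-,p(X)]$ for every polynomial $p$.
Taking traces shows that the $\lambda_j$ are constant. Each $\Pi_j$ is
therefore a fixed polynomial in $X$, so $\dot\Pi_j=[G_-,\Pi_j]$. Since
$e_1^TG_-=0$ and $G_-e_1=Ge_1-G_{11}e_1$, equation \eqref{wproj} gives
\[
\dot w_j=-e_1^T\Pi_j(Ge_1-G_{11}e_1)=\bigl(G_{11}-F(\lambda_j)\bigr)w_j .
\]
So the functions $w_je^{tF(\lambda_j)}$ all have the same logarithmic
derivative, and their ratios are constant. With $\sum_jw_j=1$ this proves
\eqref{evol}. Uniqueness follows from Theorem \ref{thmA}.

For existence, replace $F$ by a polynomial with the same values at the initial
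eigenvalues. The eigenvalues are conserved, so a solution of the new system
also solves the old one. By Lemma \ref{tangent} and $\det M=1$, the new system
is a polynomial vector field on $(\R^+)^{2N-1}$, and it has a maximal solution.
For bounded $t$, the data \eqref{evol} stay in a compact subset of $\Lambda$.
By Theorem \ref{thmA}, the matrix data then stay in a compact subset of
$(\R^+)^{2N-1}$. Hence the maximal solution is defined on all of $\R$.
\end{proof}

\subsection{Example}

For $N=2$, Theorem \ref{thmA} gives
\[
a_2=w_1\lambda_2+w_2\lambda_1,\qquad
a_1=\frac{\lambda_1\lambda_2}{a_2},\qquad
b_1=\frac{w_1w_2(\lambda_2-\lambda_1)^2}{a_2}.
\]
If $F(\lambda_1)<F(\lambda_2)$ and $t\to+\infty$, then $w_2\to0$. So
$a_n\to\lambda_n$ and $b_1\sim w_2(\lambda_2-\lambda_1)^2/\lambda_2$. We now
prove the corresponding statements for every $N$.

\section{The sorting property and the rates of convergence}\label{sec4}

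Let $N\ge2$ and suppose that the numbers $F(\lambda_j)$ are distinct. Put
\[
\gamma=\min_{i\ne j}|F(\lambda_i)-F(\lambda_j)|,\qquad \eps=e^{-\gamma|t|}.
\]
Fix one of the limits $t\to\pm\infty$. Relabel the pairs $(\lambda_j,w_j)$ as
$(\mu_n,\omega_n)$ in such a way that $\pm F(\mu_1)<\dots<\pm F(\mu_N)$, with
the same choice of sign. By \eqref{evol},
\begin{equation}\label{order}
\omega_j/\omega_i=O(\eps)\qquad\text{for } i<j .
\end{equation}
If $F$ is strictly increasing, then $\mu_n=\lambda_n$ for $t\to+\infty$ and
$\mu_n=\lambda_{N-n+1}$ for $t\to-\infty$. If $F$ is strictly decreasing, the
two cases are interchanged. The next theorem therefore contains Theorems 4.3
and 4.4 of \cite{CKV}.

\begin{theorem}\label{thmC}
In the chosen limit we have, for $1\le n\le N-1$,
\begin{equation}\label{brate}
b_n(t)=\frac{\omega_{n+1}(0)}{\omega_n(0)}\,
\frac{\mu_n^{n-1}}{\mu_{n+1}^n}\,
\frac{\prod_{i\le n}(\mu_{n+1}-\mu_i)^2}{\prod_{i<n}(\mu_n-\mu_i)^2}\;
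e^{-t(F(\mu_{n+1})-F(\mu_n))}\bigl(1+O(\eps)\bigr),
\end{equation}
and, for $1\le n\le N$,
\begin{equation}\label{arate}
\mu_n-a_n(t)=\frac{\mu_n\,b_{n-1}(t)}{\mu_n-\mu_{n-1}}\bigl(1+O(\eps)\bigr)
+\frac{\mu_n\,b_n(t)}{\mu_n-\mu_{n+1}}\bigl(1+O(\eps)\bigr),
\end{equation}
where a term containing $b_0$ or $b_N$ is omitted. In particular $b_n\to0$ and
$a_n\to\mu_n$.
\end{theorem}

\begin{proof}
The coefficient of $z^{N-1}$ in $P_N$ gives, by \eqref{recP},
$\sum a_n+\sum b_n=\sum\lambda_j$. So the matrix data are bounded, and so are
the coefficients of all $P_n$ and $Q_n$. Fix $n$ with $1\le n\le N$. Identity
\eqref{dual} says that
\begin{equation}\label{balance}
\omega_jP_{n-1}(\mu_j)=C_j\,B_nQ_n(\mu_j),\qquad 1\le j\le N,
\end{equation}
where the $C_j=\mu_j^{n-1}/P_N'(\mu_j)$ are nonzero and independent of $t$.

Let $2\delta$ be the least distance between two eigenvalues. A monic polynomial
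of degree $d$ has modulus at least $\delta^d$ at one of any $d+1$ eigenvalues.
Indeed, of the $d+1$ disjoint open discs of radius $\delta$ around them, one
contains no zero.

Apply this to $P_{n-1}$ at $\mu_1,\dots,\mu_n$. By \eqref{balance}, we get
$\min_{j\le n}\omega_j=O(B_n)$. Apply it to $Q_n$ at $\mu_n,\dots,\mu_N$, and
we get $B_n=O(\max_{j\ge n}\omega_j)$. In view of \eqref{order},
\[
\omega_n=O(B_n)\qquad\text{and}\qquad B_n=O(\omega_n).
\]
Inserting these bounds in \eqref{balance} gives
\[
P_{n-1}(\mu_j)=O\Bigl(\frac{\omega_n}{\omega_j}\Bigr)=O(\eps)\quad(j<n),
\qquad
Q_n(\mu_j)=O\Bigl(\frac{\omega_j}{\omega_n}\Bigr)=O(\eps)\quad(j>n).
\]
Each of the two monic polynomials is thus $O(\eps)$ at as many fixed points as
its degree. By Lagrange interpolation, for every fixed $z$,
\begin{equation}\label{limits}
P_{n-1}(z)=\prod_{i<n}(z-\mu_i)+O(\eps),\qquad
Q_n(z)=\prod_{i>n}(z-\mu_i)+O(\eps).
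\end{equation}
Since $P_N'(\mu_n)=\prod_{i\ne n}(\mu_n-\mu_i)$, the remaining equation $j=n$
of \eqref{balance} now reads
\[
B_n=\omega_n\,\mu_n^{1-n}\prod_{i<n}(\mu_n-\mu_i)^2\,\bigl(1+O(\eps)\bigr).
\]
This holds for every $n$, so $b_n=B_{n+1}/B_n$ and \eqref{evol} give
\eqref{brate}.

To prove \eqref{arate}, evaluate all polynomials at $\mu_n$. By \eqref{limits},
$P_{n-1}$ and $Q_n$ are nonzero there for large $|t|$. Dividing \eqref{dual}
for $n-1$ by \eqref{dual} for $n$ gives
$Q_{n-1}/Q_n=\mu_nb_{n-1}P_{n-2}/P_{n-1}$; for $n=1$ this holds because both
sides vanish. So \eqref{recQ}, divided by $Q_n$, becomes
\[
\mu_n-a_n=\mu_nb_{n-1}\frac{P_{n-2}(\mu_n)}{P_{n-1}(\mu_n)}
+\mu_nb_n\frac{Q_{n+1}(\mu_n)}{Q_n(\mu_n)} .
\]
By \eqref{limits}, the first quotient is $(1+O(\eps))/(\mu_n-\mu_{n-1})$ if
$n>1$, and the second is $(1+O(\eps))/(\mu_n-\mu_{n+1})$ if $n<N$. This is
\eqref{arate}.
\end{proof}

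\end{document}
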